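\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\ppi}{\boldsymbol{\pi}}

\title{A short proof of infinitesimal Minkowskianity for continuous spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ryborz's theorem that causally simple spacetimes with continuous metrics are infinitesimally Minkowskian. It rests on a pointwise growth estimate for causal functions, and needs no regularity of causal paths, no strong causality and no distributional derivatives.
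\end{abstract}

\tableofcontents

\section{Introduction}

Synthetic Lorentzian geometry describes a spacetime by its time separation and a reference measure. Sectional curvature bounds in this language are due to Kunzinger and S\"amann \cite{KS}, and timelike Ricci curvature bounds to Cavalletti and Mondino \cite{CM}. A first order calculus was built by Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and S\"amann \cite{Beran} (see \cite{BGMV,BSC} for later work). It assigns to each causal function $f$ a \emph{maximal weak subslope} $|\di f|$, which stands in for the Lorentzian norm of the differential. Following the model of infinitesimal Hilbertianity \cite{Gigli}, a space is called \emph{infinitesimally Minkowskian} if $|\di f|$ obeys a parallelogram law.

On a Lorentzian manifold one expects $|\di f|$ to be the classical norm $|\di f|_g$. For smooth strongly causal spacetimes this is \cite[Theorem A.2]{Beran}. Continuous metrics, whose causality theory is more delicate \cite{CG,Saemann}, were treated by Ryborz \cite{Ryborz}, after work of Mondino and Ryborz in Riemannian signature \cite{MR}. We give a simpler proof of the main theorem of \cite{Ryborz}:

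\begin{maintheorem}[\cite{Ryborz}, Theorem 1]\label{mainthm}
If $(M,g)$ is a causally simple spacetime of dimension $d+1$ with a continuous metric $g$, then $(M,\ell_g,\vol_g)$ is infinitesimally Minkowskian.
\end{maintheorem}

The proof in \cite{Ryborz} first uses strong causality to differentiate left continuous causal paths almost everywhere and to compute their causal speed. It then treats $f$ as a function of bounded variation, and controls the singular part of its derivative by the Besicovitch covering theorem and several Lebesgue point lemmas. The argument for smooth metrics in \cite{Beran} also works with the distributional derivative. We replace these parts by two direct arguments:
\begin{itemize}
\item If $f$ is differentiable at $p$ and $0<a<|\di f_p|_g$, then for some $\delta>0$ we have
\[
f(q)-f(p)\geq\min\{a\,\ell_g(p,q),\delta\}\qquad\text{for all }q\geq p
\]
(Lemma \ref{growth}). Since $q$ need not be close to $p$, this applies along an arbitrary causal path $\gamma$, and only the monotone real function $f\circ\gamma$ has to be differentiated. This gives $|\di f|\geq|\di f|_g$.
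\item For the opposite inequality, we translate a compact set on which the difference quotients of $f$ in one timelike direction obey a uniform upper bound. The increment of $f$ along the resulting test plan is bounded by the choice of the set, so no singular part has to be estimated.
\end{itemize}
Apart from the definitions of \cite{Beran} and basic integration theory, we use only the classical differentiation theorems of Lebesgue and Stepanov.

Several ideas are borrowed. That pointwise slopes give weak subslopes, under suitable assumptions, is shown in \cite[Section 3]{Beran}. Test plans made of parallel segments, started from balls, are used in \cite[Proposition 4.22]{Ryborz}, following \cite{MR}. The almost everywhere differentiability of cone monotone functions is a theorem of Chabrillac and Crouzeix \cite{CC}, applied to spacetimes in \cite{Minguzzi,Beran,Ryborz}. We include a proof, whose reduction to Stepanov's theorem is that of Duda \cite[Lemma 12]{Duda}. Finally, the proof of Lemma \ref{growth} uses a one-point version of the anti-Lipschitz condition of \cite{CGM}, and confines curves much as in the classical proof that a time function forces strong causality.

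Section \ref{sec2} contains the synthetic definitions and Section \ref{sec3} the real analysis. In Section \ref{sec4} we identify the maximal weak subslope and deduce Theorem \ref{mainthm}.

\subsection*{Notation}
On $\R^m$ we write $\|\cdot\|$ for the Euclidean norm, $B_r(x)$ and $\overline B_r(x)$ for open and closed balls, and $\Leb^m$ for the Lebesgue measure. A cone is a set $K$ with $tK\subset K$ for all $t\geq0$. Manifolds are smooth, Hausdorff and second countable, and a chart domain is identified with its image. When we call an $\overline\R$-valued function differentiable at $p$, this includes that it is finite near $p$.

\section{Causal functions and weak subslopes}\label{sec2}

The definitions in this section are those of \cite{Beran}, in the form used in \cite[Section 2]{Ryborz}. A \emph{metric measure spacetime} $(M,\ell,\mm)$ is a Polish space $M$ with a non-zero Radon measure $\mm$ and a time separation $\ell\colon M^2\to\{-\infty\}\cup[0,\infty]$. The latter vanishes on the diagonal, satisfies the reverse triangle inequality, and induces a closed partial order by $x\leq y\iff\ell(x,y)\geq0$. Infinite values are handled by the rules
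\begin{equation}\label{conventions}
(+\infty)-(+\infty)=(-\infty)-(-\infty)=+\infty,\qquad \pm\infty+z=\pm\infty\quad(z\in\overline\R),\qquad 0\cdot(\pm\infty)=0.
\end{equation}

\begin{definition}[\cite{Beran}, Definition 3.1]
A \emph{causal function} is a map $f\colon M\to\overline\R$ with $f(x)\leq f(y)$ whenever $x\leq y$. We put $\Dom(f):=\{|f|<\infty\}$.
\end{definition}

Under \eqref{conventions}, a sum of two causal functions is causal, and it is finite exactly where both summands are.

\begin{definition}[\cite{Beran}, Theorem 2.23 -- Definition 2.26]
A \emph{causal path} is a map $\gamma\colon[0,1]\to M$ with $\gamma_s\leq\gamma_t$ whenever $s\leq t$. Its \emph{causal speed} is, for almost every $t$,
\begin{equation}\label{speed}
|\dot\gamma_t|=\lim_{h\searrow0}\frac{\ell(\gamma_t,\gamma_{t+h})}{h}.
\end{equation}
The left continuous causal paths form the space $\mathrm{LCC}([0,1],M)$.
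\end{definition}

\begin{definition}[\cite{Beran}, Definitions 3.7 and 3.11, Theorem 3.14]
A \emph{test plan} is a Borel probability measure $\ppi$ on $\mathrm{LCC}([0,1],M)$ such that, for some constant $C$ and all $t$, the law of $\gamma_t$ under $\ppi$ is at most $C\mm$. A \emph{weak subslope} of a causal function $f$ is a Borel function $H\colon M\to[0,\infty]$ with
\begin{equation}\label{subslope}
\int\big[f(\gamma_1)-f(\gamma_0)\big]\,\di\ppi(\gamma)\geq\int\!\!\int_0^1H(\gamma_t)\,|\dot\gamma_t|\,\di t\,\di\ppi(\gamma)
\end{equation}
for all test plans $\ppi$. The \emph{maximal weak subslope} $|\di f|$ is the weak subslope that dominates every other one $\mm$-almost everywhere.
\end{definition}

\begin{definition}[\cite{Beran}, Definition 1.4]
The space $(M,\ell,\mm)$ is \emph{infinitesimally Minkowskian} if all causal functions $f_1,f_2\colon M\to\overline\R$ satisfy
\begin{equation}\label{parallelogram}
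2|\di(f_1+f_2)|^2+2|\di f_1|^2=|\di f_2|^2+|\di(2f_1+f_2)|^2\qquad\mm\text{-a.e.}
\end{equation}
\end{definition}

\section{Preliminaries from real analysis}\label{sec3}

We use the following two classical results.
\begin{itemize}
\item \emph{Lebesgue's theorem.} A non-decreasing function $\varphi\colon[a,b]\to\R$ has a finite derivative almost everywhere, and $\int_a^b\varphi'\,\di t\leq\varphi(b)-\varphi(a)$.
\item \emph{Stepanov's theorem} \cite[Theorem 3.1.9]{Federer}. A function $u\colon\Omega\to\R$ on an open set $\Omega\subset\R^m$ is differentiable at almost every point of
\[
S(u):=\Big\{x\in\Omega:\ \limsup_{y\to x}\frac{|u(y)-u(x)|}{\|y-x\|}<\infty\Big\}.
\]
\end{itemize}

\begin{lemma}[cf.\ \cite{CC,Duda}]\label{monotone}
Let $\Omega\subset\R^m$ be an open ball and $K\subset\R^m$ a cone with non-empty interior. Suppose that $u\colon\Omega\to\R$ satisfies $u(x)\leq u(y)$ whenever $y-x\in K$. Then $u$ is differentiable almost everywhere.
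\end{lemma}

\begin{proof}
Choose $e\neq0$ with $\overline B_1(e)\subset K$. Let $x\in\Omega$, let $y$ be close to $x$, and put $r:=\|y-x\|$. The vectors $re$ and $re\pm(y-x)$ belong to $K$. Hence $u(x)$ and $u(y)$ both lie between $u(x-re)$ and $u(x+re)$, so that
\[
|u(y)-u(x)|\leq u(x+re)-u(x-re).
\]
Thus $x\in S(u)$ whenever the non-decreasing function $t\mapsto u(x+te)$ is differentiable at $0$. By Lebesgue's theorem, $\Omega\setminus S(u)$ meets each line parallel to $e$ in a one-dimensional null set.

The set $S(u)$ is Borel, because it is the union over $k\in\N$ of the sets
\[
S_k:=\{x\in\Omega:\ |u(y)-u(x)|\leq k\|y-x\|\text{ for all }y\in\Omega\cap B_{1/k}(x)\},
\]
which are closed in $\Omega$. Indeed, if $S_k\ni x_j\to x\in\Omega$ and $y\in\Omega\cap B_{1/k}(x)$, then for large $j$ we have $|u(y)-u(x)|\leq k\|y-x_j\|+k\|x-x_j\|$, and the right-hand side tends to $k\|y-x\|$. Fubini's theorem now gives $\Leb^m(\Omega\setminus S(u))=0$, and Stepanov's theorem concludes the proof.
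\end{proof}

\section{Application to spacetimes with continuous metrics}\label{sec4}

Let $g$ be a continuous, time oriented Lorentzian metric of signature $(-,+,\dots,+)$ on a $(d+1)$-manifold $M$, $d\geq1$. Let $C_p\subset T_pM$ consist of $0$ and the future directed causal vectors, and put $|v|_g=|v|_{g(p)}:=\sqrt{-g(v,v)}$ for $v\in C_p$. By continuity, $\bigcup_pC_p$ is closed in $TM$, and the future directed timelike vectors form an open subset of $TM$. The synthetic data are as follows.
\begin{itemize}
\item The measure $\vol_g$ has density $\sqrt{-\det g}$ in charts, so its null sets are the Lebesgue null sets.
\item A Lipschitz curve $\lambda$ is \emph{classically causal} if $\dot\lambda_t\in C_{\lambda_t}$ for almost every $t$. Its length is $L_g(\lambda):=\int|\dot\lambda_t|_g\,\di t$.
\item The time separation $\ell_g(p,q)$ is the supremum of $L_g(\lambda)$ over all classically causal curves $\lambda\colon[0,1]\to M$ from $p$ to $q$, with $\sup\emptyset=-\infty$. So $p\leq q$ means that such a curve exists.
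\end{itemize}
We assume that $(M,g)$ is \emph{causally simple}: the relation $\leq$ is closed, and every closed classically causal curve is constant. This makes $(M,\ell_g,\vol_g)$ a metric measure spacetime, and it is used for nothing else.

We need two facts from linear algebra. Let $\omega\in T_p^*M$ be non-negative on $C_p$. In an orthonormal basis whose timelike vector is future directed, this means that $\omega=(\omega_0,\omega')$ with $\omega_0\geq\|\omega'\|$. We set $|\omega|_g:=\sqrt{-g^{-1}(\omega,\omega)}=\sqrt{\omega_0^2-\|\omega'\|^2}$. The vectors $v\in C_p$ with $|v|_g=1$ are $(\cosh\theta,\nu\sinh\theta)$, where $\theta\geq0$ and $\|\nu\|=1$. Therefore
\begin{equation}\label{duality}
\inf\{\omega(v):\ v\in C_p,\ |v|_g=1\}=\inf_{\theta\geq0}\big(\omega_0\cosh\theta-\|\omega'\|\sinh\theta\big)=|\omega|_g.
\end{equation}
Moreover,
\begin{equation}\label{strict}
0<a<|\omega|_g\quad\Longrightarrow\quad\omega(v)>a|v|_g\quad\text{for all }v\in C_p\setminus\{0\}.
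\end{equation}
For timelike $v$ this follows from \eqref{duality}, and for null $v$ from $\omega(v)\geq(\omega_0-\|\omega'\|)v_0>0$.

\begin{lemma}\label{differentiable}
A causal function $f\colon M\to\overline\R$ is $\vol_g$-measurable, and it is differentiable at almost every point of $\Dom(f)$. If $f$ is differentiable at $p$, then $\di f_p\geq0$ on $C_p$.
\end{lemma}

\begin{proof}
By the continuity of $g$, we can cover $M$ with countably many coordinate balls $\Omega$, each admitting a cone $K$ with non-empty interior such that $K\subset C_x$ for all $x\in\Omega$. If $x,y\in\Omega$ and $y-x\in K$, then the segment from $x$ to $y$ is classically causal. So Lemma \ref{monotone} applies on each ball to $u:=\arctan f\colon M\to[-\frac\pi2,\frac\pi2]$, which is therefore differentiable almost everywhere. In particular $u$ is continuous almost everywhere, so $u$ and $f$ are measurable. If $u$ is differentiable at $p\in\Dom(f)$, then $|u|<\frac\pi2$ near $p$, and $f=\tan u$ is differentiable at $p$.

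For timelike $v\in C_p$, the coordinate segment $t\mapsto p+tv$ is classically causal for small $t$, whence $\di f_p(v)\geq0$. Such vectors are dense in $C_p$.
\end{proof}

The next lemma is the main estimate. The idea is that a causal curve cannot leave a small ball around $p$ without increasing $f$ by a definite amount.

\begin{lemma}\label{growth}
Let $f$ be a causal function that is differentiable at $p$, and let $0<a<|\di f_p|_g$. Then there is a $\delta>0$ such that
\[
f(q)-f(p)\geq\min\{a\,\ell_g(p,q),\delta\}\qquad\text{for all }q\geq p.
\]
\end{lemma}

\begin{proof}
Take a chart with $p=0$, and regard $\omega:=\di f_p$ as a linear form on $\R^{d+1}$. There are $c,r>0$ such that $\overline B_r(0)$ lies in the chart and
\begin{equation}\label{margin}
\omega(v)\geq a|v|_{g(x)}+2c\|v\|\qquad\text{for all }x\in\overline B_r(0),\ v\in C_x.
\end{equation}
Otherwise we could find $x_j\to0$ and $v_j\in C_{x_j}$ with $\|v_j\|=1$ and $\omega(v_j)<a|v_j|_{g(x_j)}+1/j$, and a limit point of $(v_j)$ would violate \eqref{strict}. As $f$ is differentiable at $p$, we may decrease $r$ so that also
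\begin{equation}\label{taylor}
f(x)-f(p)\geq\omega(x)-c\|x\|\qquad\text{for all }x\in\overline B_r(0).
\end{equation}
Let $\lambda\colon[0,1]\to M$ be a classically causal curve from $p$ to $q$, and let $s\in(0,1]$ be maximal with $\lambda([0,s])\subset\overline B_r(0)$. Integrating \eqref{margin} along $\lambda|_{[0,s]}$ gives $\omega(\lambda_s)\geq aL_g(\lambda|_{[0,s]})+2c\|\lambda_s\|$. From $\lambda_s\leq q$ and \eqref{taylor} we obtain
\[
f(q)-f(p)\geq f(\lambda_s)-f(p)\geq aL_g(\lambda|_{[0,s]})+c\|\lambda_s\|.
\]
We have $s=1$ or $\|\lambda_s\|=r$, so the right-hand side is at least $\min\{aL_g(\lambda),cr\}$. Taking the supremum over $\lambda$ gives the claim with $\delta:=cr$.
\end{proof}

We can now recover the formula of \cite[Proposition 4.22]{Ryborz}.

\begin{proposition}\label{identification}
Let $f\colon M\to\overline\R$ be a causal function. Then $|\di f|=|\di f|_g$ almost everywhere on $\Dom(f)$, and $|\di f|=+\infty$ almost everywhere on $M\setminus\Dom(f)$.
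\end{proposition}

\begin{proof}
By Lemma \ref{differentiable}, $f$ is measurable and $\di f$ exists almost everywhere on $\Dom(f)$. Its components are measurable, being limits of difference quotients. We can thus choose a Borel null set $N$ such that $f$ is differentiable at each point of $\Dom(f)\setminus N$ and such that
\[
G(p):=\begin{cases}
|\di f_p|_g&\text{if }p\in\Dom(f)\setminus N,\\
+\infty&\text{if }p\notin\Dom(f)\cup N,\\
0&\text{if }p\in N
\end{cases}
\]
is a Borel function. We show that $G$ is the maximal weak subslope of $f$.

\textbf{Claim 1.} Every causal path $\gamma$ satisfies $f(\gamma_1)-f(\gamma_0)\geq\int_0^1G(\gamma_t)|\dot\gamma_t|\,\di t$. In particular, $G$ is a weak subslope.

\textit{Proof of claim 1.} If $f(\gamma_0)$ or $f(\gamma_1)$ is infinite, then the left-hand side is $+\infty$, by $f(\gamma_0)\leq f(\gamma_1)$ and \eqref{conventions}. Otherwise $\varphi:=f\circ\gamma$ is real valued and non-decreasing. By Lebesgue's theorem, it suffices to show
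\begin{equation}\label{pointwise}
\varphi'(t)\geq G(\gamma_t)|\dot\gamma_t|
\end{equation}
at each $t\in(0,1)$ where $\varphi$ is differentiable and \eqref{speed} holds. This is clear if $G(\gamma_t)=0$. If not, then $\gamma_t\in\Dom(f)\setminus N$. Let $0<a<G(\gamma_t)$, and take $\delta$ from Lemma \ref{growth} with $p=\gamma_t$. Since $\varphi$ is continuous at $t$, we have $\varphi(t+h)-\varphi(t)<\delta$ for small $h>0$. For such $h$ the lemma forces
\[
\varphi(t+h)-\varphi(t)\geq a\,\ell_g(\gamma_t,\gamma_{t+h}).
\]
Dividing by $h$, and letting first $h\searrow0$ and then $a\nearrow G(\gamma_t)$, we arrive at \eqref{pointwise}.

\textbf{Claim 2.} Every weak subslope $H$ of $f$ satisfies $H\leq G$ almost everywhere.

\textit{Proof of claim 2.} Suppose not. Then there is a chart with image $\R^{d+1}$ that contains a measurable set $A\subset\Dom(f)\setminus N$ of positive measure on which $H>|\di f|_g$. For $v\in\R^{d+1}$, let $U_v$ be the open set of points of this chart at which $v$ is timelike and future directed.

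Given $x\in A$, choose $b$ with $|\di f_x|_g<b<H(x)$. By \eqref{duality} there is a $w\in C_x$ with $|w|_{g(x)}=1$ and $\di f_x(w)<b$. The vector $v:=w/b$ satisfies
\[
x\in U_v\qquad\text{and}\qquad\di f_x(v)<1<H(x)|v|_{g(x)}.
\]
These conditions are open in $v$, so they also hold for some $v\in\Q^{d+1}$. Hence $A$ is the union of the countably many measurable sets
\[
A_{v,k}:=\Big\{x\in A\cap U_v:\ H(x)|v|_{g(x)}>1\ \text{ and }\ f\big(x+\tfrac vn\big)-f(x)\leq\tfrac1n\ \text{ for all integers }n\geq k\Big\},
\]
where $v\in\Q^{d+1}$ and $k\in\N$. Fix $v$ and $k$ such that $A_{v,k}$ has positive measure, and a compact set $E\subset A_{v,k}$ with $\Leb^{d+1}(E)>0$. Define $\psi\in L^1(\R^{d+1})$ by $\psi:=\min\{H|v|_g,2\}$ on $E$ and $\psi:=0$ elsewhere. Then $\psi>1$ on $E$.

For all large $n\geq k$, the segments $\gamma^x_t:=x+tv/n$ with $x\in E$ and $t\in[0,1]$ lie in a compact subset of $U_v$, so they are classically causal. Since $\ell_g$ is at least the length of each subsegment, \eqref{speed} gives
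\[
|\dot\gamma^x_t|\geq\tfrac1n|v|_{g(\gamma^x_t)}\qquad\text{for almost every }t.
\]
Let $\ppi_n$ be the image of the normalised Lebesgue measure on $E$ under the continuous map $x\mapsto\gamma^x$. This is a test plan, because translations preserve $\Leb^{d+1}$ and $\sqrt{-\det g}$ has a positive lower bound on compact sets. We apply \eqref{subslope} to $\ppi_n$ and multiply by $n\Leb^{d+1}(E)$. Together with $E\subset A_{v,k}$, this gives
\[
\Leb^{d+1}(E)\geq n\int_E\Big[f\big(x+\tfrac vn\big)-f(x)\Big]\,\di x\geq\int_0^1\!\!\int_E\psi\big(x+\tfrac{tv}{n}\big)\,\di x\,\di t.
\]
By the continuity of translations in $L^1$, the right-hand side tends to $\int_E\psi\,\di x>\Leb^{d+1}(E)$ as $n\to\infty$. This contradiction proves claim 2, and with it the proposition.
\end{proof}

The main theorem follows at once.

\begin{theorem}[Theorem \ref{mainthm}]
If $(M,g)$ is a causally simple spacetime of dimension $d+1$ with a continuous metric $g$, then $(M,\ell_g,\vol_g)$ is infinitesimally Minkowskian.
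\end{theorem}

\begin{proof}
Let $f_1,f_2\colon M\to\overline\R$ be causal, and put $D:=\Dom(f_1)\cap\Dom(f_2)$. Outside $D$, the functions $f_1+f_2$ and $2f_1+f_2$ are both infinite. By Proposition \ref{identification}, each side of \eqref{parallelogram} equals $+\infty$ almost everywhere there.

At almost every point of $D$, the differentials $\alpha:=\di f_1$ and $\beta:=\di f_2$ exist by Lemma \ref{differentiable}. Writing $Q(\omega):=-g^{-1}(\omega,\omega)$, Proposition \ref{identification} turns \eqref{parallelogram} on $D$ into
\[
2Q(\alpha+\beta)+2Q(\alpha)=Q(\beta)+Q(2\alpha+\beta),
\]
which holds for every quadratic form $Q$.
\end{proof}

\begin{remark}
The identity $|\dot\gamma_t|=|\dot\gamma_t|_g$ for left continuous causal paths \cite[Corollary 4.16]{Ryborz} is of independent interest. It is neither used nor reproved here. We only needed the inequality $\geq$ along straight timelike segments, where it is immediate from the definition of $\ell_g$.
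\end{remark}

\phantomsection
\end{document}
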